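\documentclass[a4paper,twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite,enumerate}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\set}[1]{\mathcal{#1}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{\mathsf{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\SINR}{\mathsf{SINR}}
\newcommand{\Hh}{\hat{\vec{H}}}

\newtheorem*{theorem}{Main result}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{A projection proof of the channel estimation and beamforming separation principle for massive MIMO systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the separation principle of Miretti, Sta\'nczak, and Caire: in Gaussian massive MIMO models, minimum mean-square error (MMSE) channel estimation followed by MMSE beamforming is optimal for the standard ergodic rate bounds. The uplink proof rests on one orthogonal projection, that of the data symbol onto the space of all admissible combiner outputs. The resulting orthogonality relation gives both the optimality and the separated form of the beamformer, for centralized and distributed architectures. The downlink case follows from a Neumann series. No results from team decision theory or fixed-point theory are used.
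\end{abstract}

\section{Introduction}
Massive MIMO \cite{marzetta2010} and its cell-free variants serve many users on the same resource by linear processing over a large number of antennas. In the standard theory \cite{marzetta2016,bjornson2017,demir2021}, this processing has two steps. The received pilots are first turned into minimum mean-square error (MMSE) channel estimates, and the beamformers are then computed from these estimates. A beamformer designed directly as a function of the pilots could in principle do better. Miretti, Sta\'nczak, and Caire \cite{msc} showed that it cannot, for Gaussian channels and measurements and for the usual ergodic rate bounds. This paper gives a simpler proof of their result.

\subsection{The separation principle and its known proof}
The only earlier proof known to us is that of \cite{msc}. It first relates the signal-to-interference-plus-noise ratio (SINR) to a conditional mean-square error (MSE), through essential extrema of families of random variables. It then characterizes the minimizer of the unconditional MSE by importing optimality conditions from team decision theory \cite{team}, \cite[Theorem~2.6.4]{yuksel}. To reconcile the two MSE problems, it applies these conditions again under each conditional law given the decoder's channel state information (CSI). Finally, it specializes the conditions to Gaussian models, and reaches the downlink through fixed points of interference mappings.

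\subsection{Main contribution}
We work with the \emph{outputs} of the admissible combiners. Because the receiver is noisy, the outputs of finite power form a closed subspace of $L^2$, whatever the fading distribution, so the data symbol can be projected onto them. The projection error is orthogonal to every output, and we use this fact twice. Testing it on events known to the decoder gives rate optimality. Testing it on bounded beamformers gives the separated form. This replaces the essential extrema, the team-theoretic results, and the comparison of two MSE problems.

\begin{theorem}
Let the channels and the CSI be Gaussian as in Assumption~\ref{ass}, and let the decoder CSI $U$ be known to the serving processing units. A constant $U$ always qualifies, and gives the use-and-then-forget (UatF) and hardening bounds. A general $U$ gives the coherent decoding bound.
\begin{enumerate}[(i)]
\item Among all admissible functions of the raw CSI, there is a unique uplink beamformer $\vec{v}_k^\star$ of minimum MSE. It maximizes the ergodic rate bound of user $k$.
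\item This beamformer consists of MMSE channel estimation followed by MMSE beamforming. It is given by \eqref{eq:centr} in the centralized case, and it is the unique solution of \eqref{eq:team} with finite MSE in the distributed case.
\item Any downlink precoders can be replaced by scaled versions of the $\vec{v}_k^\star$, computed for suitable virtual uplink powers, without lowering any rate bound or raising the sum power.
\end{enumerate}
\end{theorem}

This covers every architecture and bound for which \cite[Table~I]{msc} asserts separation; see Table~\ref{tab}. We also prove the extension to per-transmitter power constraints, for both bounds. Two conditions appear here that are absent from the statements in \cite{msc}. One is the finite MSE in (ii), which is assumed in the proof there \cite[Appendix~C]{msc}. The other is strict feasibility of the per-transmitter constraints. Appendix~\ref{app:examples} shows that neither can be dropped.

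\begin{table}[htbp]
\centering
\caption{Where each form of the principle is proved.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Statement & In \cite{msc} & Here\\
\hline
Uplink rate optimality & Cor.~1--3 & Prop.~\ref{prop:proj}\\
Centralized processing & Prop.~8 & Prop.~\ref{prop:centr}\\
Distributed processing & Prop.~9 & Prop.~\ref{prop:distr}\\
Local and common CSI & Prop.~10, 11 & Prop.~\ref{prop:local}\\
Downlink, sum power & Sec.~V-A, V-B & Prop.~\ref{prop:dl}\\
Per-transmitter power & Sec.~V-C & Prop.~\ref{prop:pertx}\\
\hline
\end{tabular}
\end{table}

Several ingredients are borrowed. Hilbert space projection was applied to quadratic teams by Radner \cite{radner}, and the geometry of MMSE estimation is classical \cite{forney}. The team MMSE equations, the existence of their solution under a fourth-moment condition, and their link to the UatF bound are due to \cite{team}. The Gaussian moment computation in Lemma~\ref{lem:normal} is that of \cite{msc}. Section~\ref{sec:sum} is the classical uplink-downlink duality \cite{schubert,bjornson2017}, written with inequalities. Section~\ref{sec:pertx} uses the conic form of the SINR constraints \cite{wiesel}, the reading of multipliers as noise powers \cite{yu,duality}, and a standard exact penalty argument.

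\subsection{Organization of the paper}
Section~\ref{sec:model} describes the model. Sections~\ref{sec:ul}, \ref{sec:main}, and \ref{sec:dl} prove parts (i), (ii), and (iii) of the main result, respectively. Section~\ref{sec:app} checks Assumption~\ref{ass} for the canonical pilot model.

\textit{Notation}: Relations between random quantities hold almost surely, and all functions are measurable. We write $L^2$ for the Hilbert space of square-integrable complex random variables, $1_A$ for the indicator of an event $A$, and $\|\cdot\|$ for the Euclidean or Frobenius norm. The vector $\vec{e}_k$ is the $k$th unit vector, and $\vec{1}$ is the all-ones vector. The symbols $\geq$ and $>$ act entrywise, while $\succeq$ and $\succ$ refer to the positive semidefinite order.

\section{System model}\label{sec:model}
There are $K$ single-antenna users and $L$ processing units, each controlling a group of antennas of any size. The random channel matrix $\vec{H}=[\vec{h}_1,\ldots,\vec{h}_K]$ has one block of rows $\vec{H}_l$ per unit, and beamformers are split into blocks in the same way. The data $\vec{x}\sim\CN(\vec{0},\vec{I})$ and the noise $\vec{z}\sim\CN(\vec{0},\vec{I})$ are independent of each other and of the channel, the CSI, and all parameters below.

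\paragraph*{Downlink} With precoders $\vec{w}=(\vec{w}_1,\ldots,\vec{w}_K)$, user $k$ receives
\begin{equation*}
y_k=\textstyle\sum_j \vec{h}_k^\herm\vec{w}_jx_j+z_k.
\end{equation*}

\paragraph*{Uplink} With a combiner $\vec{v}_k$, the decoder of user $k$ observes
\begin{equation*}
y_k=\vec{v}_k^\herm\vec{r},\qquad \vec{r}=\vec{H}\vec{P}^{\frac12}\vec{x}+\vec{N}^{\frac12}\vec{z}.
\end{equation*}
The powers $\vec{P}=\mathrm{diag}(\vec{p})\succeq\vec{0}$ and the diagonal noise covariance $\vec{N}\succeq\vec{I}$, with blocks $\vec{N}_l$, may be random. The physical uplink has $\vec{N}=\vec{I}$. Other values are needed only for per-transmitter power constraints.

\subsection{Ergodic rate bounds}
Given the decoder CSI $U$, define for either link
\begin{equation}\label{eq:rho}
\rho_k:=\frac{|\E[x_k\bar{y}_k|U]|^2}{\E[|y_k|^2|U]},\qquad \SINR_k:=\frac{\rho_k}{1-\rho_k},
\end{equation}
with $\rho_k:=0$ where the denominator is zero or infinite. The objective is $R_k:=\E[\log(1+\SINR_k)]$. Averaging over the data and the noise gives
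\begin{align}
\rho_k^{\mathsf{ul}}&=\frac{|\E[\sqrt{p_k}\,\vec{h}_k^\herm\vec{v}_k|U]|^2}{\sum_j\E[p_j|\vec{h}_j^\herm\vec{v}_k|^2|U]+\E[\vec{v}_k^\herm\vec{N}\vec{v}_k|U]},\label{eq:rhoul}\\
\rho_k^{\mathsf{dl}}&=\frac{|\E[\vec{h}_k^\herm\vec{w}_k|U]|^2}{\sum_j\E[|\vec{h}_k^\herm\vec{w}_j|^2|U]+1}.\label{eq:rhodl}
\end{align}
Hence $R_k$ is exactly the coherent decoding bound used in \cite{msc}, and for constant $U$ it is the UatF or hardening bound. In the uplink, $U$ may differ from user to user.

\subsection{Information constraints}
User $k$ is served by a nonempty set $\set{L}_k$ of units, and unit $l$ has CSI $S_{l,k}$ for this purpose, for example its raw received pilots. The admissible set $\set{V}_k$ consists of all random vectors whose $l$th block is a function of $S_{l,k}$ for $l\in\set{L}_k$, and is zero otherwise. Serving units with identical CSI may be merged into one unit without changing $\set{V}_k$.

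We call a random quantity \emph{common} if it is a function of $S_{l,k}$ for each $l\in\set{L}_k$. The set $\set{V}_k$ is a vector space, and it is closed under almost sure limits and under multiplication by common scalars.

\section{Optimality of uplink MSE processing}\label{sec:ul}
Fix a user $k$, and let
\begin{equation*}
\set{Y}:=\{\vec{v}^\herm\vec{r}:\vec{v}\in\set{V}_k\}\cap L^2
\end{equation*}
be the space of admissible outputs of finite power. The \emph{error} of $\vec{v}$ is $x_k-\vec{v}^\herm\vec{r}$, and its MSE is $\E[|x_k-\vec{v}^\herm\vec{r}|^2]$. The following result needs no assumption on the channel or the CSI.

\begin{proposition}\label{prop:proj}
The MSE has a unique minimizer $\vec{v}^\star$ in $\set{V}_k$. It is the only element of $\set{V}_k$ with finite MSE whose error is orthogonal to $\set{Y}$. If $U$ is common, then
\begin{equation*}
(\forall\vec{v}\in\set{V}_k)\quad\SINR_k(\vec{v})\leq\SINR_k(\vec{v}^\star),
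\end{equation*}
and in particular $\vec{v}^\star$ maximizes $R_k$.
\end{proposition}
\begin{proof}
For every $\vec{v}\in\set{V}_k$,
\begin{equation}\label{eq:power}
\E[|\vec{v}^\herm\vec{r}|^2]=\E[\|\vec{P}^{\frac12}\vec{H}^\herm\vec{v}\|^2+\vec{v}^\herm\vec{N}\vec{v}]\geq\E[\|\vec{v}\|^2].
\end{equation}
So an output determines its beamformer. Moreover, if outputs $\vec{v}_n^\herm\vec{r}\in\set{Y}$ converge to $y$ in $L^2$, then $(\vec{v}_n)$ is Cauchy in mean square. A subsequence converges almost surely to some $\vec{v}\in\set{V}_k$, and then $y=\vec{v}^\herm\vec{r}$. Thus $\set{Y}$ is closed, and the first two claims are the projection theorem for $x_k$ and $\set{Y}$. Let $y^\star=\vec{v}^{\star\herm}\vec{r}$ be the projection.

Now let $U$ be common, $\vec{v}\in\set{V}_k$, and $y=\vec{v}^\herm\vec{r}$. Multiplying $\vec{v}$ by the common scalar $(1+\E[|y|^2|U])^{-1/2}$, with $\infty^{-1/2}=0$, does not change $\rho_k$. We may therefore assume $y\in\set{Y}$. For every event $A$ determined by $U$, the output $1_Ay$ is also in $\set{Y}$, so it is orthogonal to $x_k-y^\star$. This means that
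\begin{equation}\label{eq:orth}
\E[x_k\bar{y}|U]=\E[y^\star\bar{y}|U].
\end{equation}
By \eqref{eq:rho} and the conditional Cauchy--Schwarz inequality, $\rho_k(\vec{v})\leq\E[|y^\star|^2|U]$, with equality when $y=y^\star$.
\end{proof}

\section{Joint channel estimation and beamforming}\label{sec:main}
We now compute $\vec{v}^\star$. Write $S_l$ for $S_{l,k}$, and delete the antennas that do not serve user $k$, so that $l$ and $j$ range over $\set{L}_k$.

\begin{assumption}\label{ass}
Possibly after merging units with identical CSI, each pair $(\vec{H}_l,S_l)$ is jointly Gaussian, and $\vec{H}_l$ is conditionally independent of $(\vec{H}_j,S_j)$ given $S_l$ for all $j\neq l$. The parameters $\vec{p}$ and $\vec{N}$ are common.
\end{assumption}

The conditional independence is implied by the Markov chain $\vec{H}_l\to S_l\to S_j\to\vec{H}_j$ assumed in \cite{msc}, and it is vacuous for a single unit. Nonzero means are allowed. Define the MMSE channel estimate, its error, the weighted error covariance, and the local MMSE beamformer by
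\begin{align*}
\Hh_l&:=\E[\vec{H}_l|S_l],\qquad \tilde{\vec{H}}_l:=\vec{H}_l-\Hh_l,\\
\vec{\Psi}_l&:=\textstyle\sum_{i=1}^Kp_i\,\E[\tilde{\vec{H}}_l\vec{e}_i\vec{e}_i^\herm\tilde{\vec{H}}_l^\herm],\\
\vec{V}_l&:=(\Hh_l\vec{P}\Hh_l^\herm+\vec{\Psi}_l+\vec{N}_l)^{-1}\Hh_l\vec{P}^{\frac12}.
\end{align*}
Let $E_m$ be the event that all entries of $\vec{p}$ and $\vec{N}$ are at most $m$. Call $\vec{u}\in\set{V}_k$ a \emph{test beamformer} if it is bounded and vanishes outside some $E_m$. Its output belongs to $\set{Y}$.

\begin{lemma}\label{lem:normal}
Under Assumption~\ref{ass}, let $\vec{v}\in\set{V}_k$ have finite MSE. Its error is orthogonal to the outputs of all test beamformers if and only if, for all $l$,
\begin{equation}\label{eq:team}
\vec{v}_l=\vec{V}_l\vec{c}_l,\qquad \vec{c}_l:=\vec{e}_k-\sum_{j\neq l}\vec{P}^{\frac12}\E[\Hh_j^\herm\vec{v}_j|S_l].
\end{equation}
\end{lemma}
\begin{proof}
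For a test beamformer $\vec{u}$, averaging over the data and the noise shows that $\E[\vec{u}^\herm\vec{r}\,(\bar{x}_k-\vec{r}^\herm\vec{v})]$ equals
\begin{equation}\label{eq:inner}
\sum_l\E\Big[\vec{u}_l^\herm\Big(\vec{H}_l\vec{P}^{\frac12}\vec{e}_k-\vec{N}_l\vec{v}_l-\sum_j\vec{H}_l\vec{P}\vec{H}_j^\herm\vec{v}_j\Big)\Big].
\end{equation}
Every term is integrable, since $\vec{H}$ has all moments and $\E[\|\vec{v}\|^2]<\infty$ by \eqref{eq:power}. By Gaussianity, the zero-mean error $\tilde{\vec{H}}_l$ is independent of $S_l$. By the conditional independence, it is then independent of $(S_l,S_j,\vec{H}_j)$ for $j\neq l$. Therefore
\begin{align*}
\E[\vec{H}_l\vec{P}\vec{H}_l^\herm|S_l]&=\Hh_l\vec{P}\Hh_l^\herm+\vec{\Psi}_l,\\
\E[\vec{H}_l\vec{P}\vec{H}_j^\herm|S_l,S_j]&=\Hh_l\vec{P}\Hh_j^\herm\qquad(j\neq l),
\end{align*}
and \eqref{eq:inner} becomes $\sum_l\E[\vec{u}_l^\herm\vec{g}_l]$, where
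\begin{equation*}
\vec{g}_l:=\Hh_l\vec{P}^{\frac12}\vec{c}_l-(\Hh_l\vec{P}\Hh_l^\herm+\vec{\Psi}_l+\vec{N}_l)\vec{v}_l
\end{equation*}
is a function of $S_l$. This vanishes for all $\vec{u}$ if and only if every $\vec{g}_l=\vec{0}$, as the choice $\vec{u}_l=1_{E_m}\vec{g}_l/(1+\|\vec{g}_l\|)$ shows. That condition is \eqref{eq:team}.
\end{proof}

By Proposition~\ref{prop:proj} and Lemma~\ref{lem:normal}, $\vec{v}^\star$ satisfies \eqref{eq:team}. This is the separation principle for the uplink: each unit estimates its channel, forms its local MMSE beamformer, and applies a correction $\vec{c}_l$ that accounts for the other units.

\subsection{Centralized processing architectures}
\begin{proposition}\label{prop:centr}
Let all serving units have the same CSI $S$, let $(\vec{H},S)$ be jointly Gaussian, and let $\vec{p}$ and $\vec{N}$ be functions of $S$. With $\Hh=\E[\vec{H}|S]$ and the corresponding weighted error covariance $\vec{\Psi}$,
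\begin{equation}\label{eq:centr}
\vec{v}^\star=(\Hh\vec{P}\Hh^\herm+\vec{\Psi}+\vec{N})^{-1}\Hh\vec{P}^{\frac12}\vec{e}_k.
\end{equation}
\end{proposition}
\begin{proof}
Merge the serving units. Then Assumption~\ref{ass} holds, and the sum in \eqref{eq:team} is empty.
\end{proof}

\subsection{Distributed processing architectures}
To show that \eqref{eq:team} has no other solution, we use a truncation lemma. It is needed only for this converse.

\begin{lemma}\label{lem:dense}
Under Assumption~\ref{ass}, the outputs of the test beamformers are dense in $\set{Y}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:dense}.
\end{proof}

\begin{proposition}\label{prop:distr}
Under Assumption~\ref{ass}, $\vec{v}^\star$ is the unique element of $\set{V}_k$ with finite MSE that satisfies \eqref{eq:team}.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:normal} and \ref{lem:dense}, condition \eqref{eq:team} says that the error is orthogonal to $\set{Y}$. Apply Proposition~\ref{prop:proj}.
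\end{proof}

\subsection{Examples}
Since $\vec{v}^\star$ is already known to exist, its closed forms can be read off from \eqref{eq:team}. The next result covers mixed local and common CSI and, for constant $Z$, purely local CSI.

\begin{proposition}\label{prop:local}
Let $Z$ be common. Suppose that the pairs $(\vec{H}_l,S_l)$ are Gaussian and pairwise conditionally independent given $Z$, and that $\vec{p}$ and $\vec{N}$ are functions of $Z$. Put $\vec{\Pi}_l:=\E[\vec{P}^{\frac12}\Hh_l^\herm\vec{V}_l|Z]$. Then $\vec{v}_l^\star=\vec{V}_l\vec{c}_l$, where the $\vec{c}_l$ are the unique solution of
\begin{equation}\label{eq:lin}
(\forall l)\quad\vec{c}_l+\textstyle\sum_{j\neq l}\vec{\Pi}_j\vec{c}_j=\vec{e}_k.
\end{equation}
\end{proposition}
\begin{proof}
Since $Z$ is a function of $S_l$, Assumption~\ref{ass} holds, and conditioning a function of $S_j$ on $S_l$, $j\neq l$, is the same as conditioning it on $Z$. So the vectors $\vec{c}_l$ in \eqref{eq:team} are functions of $Z$. Substituting $\vec{v}_j^\star=\vec{V}_j\vec{c}_j$ in their definition gives \eqref{eq:lin}.

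For uniqueness, $\vec{N}_l\succ\vec{0}$ gives $\vec{0}\preceq\vec{P}^{\frac12}\Hh_l^\herm\vec{V}_l\prec\vec{I}$, and hence $\vec{0}\preceq\vec{\Pi}_l\prec\vec{I}$. With $\vec{s}:=\vec{e}_k-\sum_j\vec{\Pi}_j\vec{c}_j$, system \eqref{eq:lin} reads $\vec{c}_l=(\vec{I}-\vec{\Pi}_l)^{-1}\vec{s}$. Thus $\big(\vec{I}+\sum_j\vec{\Pi}_j(\vec{I}-\vec{\Pi}_j)^{-1}\big)\vec{s}=\vec{e}_k$, and this matrix is positive definite.
\end{proof}

\section{Optimality of downlink MSE processing}\label{sec:dl}
In this section $\E[\|\vec{H}\|^2]<\infty$, all precoders are admissible, and $U$ is common for every user, as in \cite{msc}. A constant $U$ gives the hardening bound. We write $\vec{v}_k^\star(\vec{p},\vec{N})$ for the beamformer of Proposition~\ref{prop:proj}. When $\vec{p}$ and $\vec{N}$ are functions of $U$ they are common, so in Gaussian models this beamformer has the separated form of Section~\ref{sec:main}.

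\subsection{Sum power constraint}\label{sec:sum}
\begin{lemma}\label{lem:neumann}
Let $\vec{G}=\vec{D}-\vec{A}$, where $\vec{D}\geq\vec{0}$ is diagonal and $\vec{A}\geq\vec{0}$. Suppose that $\vec{G}\vec{a}\geq\vec{b}>\vec{0}$ for some $\vec{a}\geq\vec{0}$. Then $\vec{G}$ is invertible, and for every $\vec{b}'>\vec{0}$ the vector $\vec{a}':=\vec{G}^{-\T}\vec{b}'$ is positive and satisfies $\vec{b}^\T\vec{a}'\leq\vec{a}^\T\vec{b}'$.
\end{lemma}
\begin{proof}
Since $\vec{D}\vec{a}>\vec{A}\vec{a}\geq\vec{0}$, both $\vec{a}$ and the diagonal of $\vec{D}$ are positive, and $\vec{D}^{-1}\vec{A}\vec{a}\leq\theta\vec{a}$ for some $\theta<1$. So the series $\sum_{i\geq0}(\vec{D}^{-1}\vec{A})^i\vec{D}^{-1}$ converges, and its sum is $\vec{G}^{-1}\geq\vec{D}^{-1}$. Hence $\vec{a}'>\vec{0}$ and $\vec{b}^\T\vec{a}'\leq(\vec{G}\vec{a})^\T\vec{a}'=\vec{a}^\T\vec{b}'$.
\end{proof}

Let $\vec{N}$ be a function of $U$, and put $J(\vec{w}):=\sum_k\E[\vec{w}_k^\herm\vec{N}\vec{w}_k|U]$. For $\vec{N}=\vec{I}$, this is the sum power given $U$.

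\begin{proposition}\label{prop:dl}
For any precoders $\vec{w}$ with $J(\vec{w})<\infty$, there are functions $\vec{p},\vec{q}\geq\vec{0}$ of $U$ such that the precoders $\vec{w}_k':=\sqrt{q_k}\,\vec{v}_k^\star(\vec{p},\vec{N})$ satisfy
\begin{equation*}
J(\vec{w}')\leq J(\vec{w}),\qquad(\forall k)~\SINR_k(\vec{w}')\geq\SINR_k(\vec{w}).
\end{equation*}
\end{proposition}
\begin{proof}
Take the values $t_k:=\rho_k^{\mathsf{dl}}(\vec{w})$ as targets, and argue for each realization of $U$. Users with $t_k=0$ get $p_k=q_k=0$ and are left out of the vectors and matrices below. For beamformers $\vec{u}_k$, define $\vec{n}$ and $\vec{G}=\vec{D}-\vec{A}$, with $\vec{D}$ diagonal, by
\begin{gather*}
D_{kk}:=|\E[\vec{h}_k^\herm\vec{u}_k|U]|^2/t_k,\qquad A_{jk}:=\E[|\vec{h}_j^\herm\vec{u}_k|^2|U],\\
n_k:=\E[\vec{u}_k^\herm\vec{N}\vec{u}_k|U].
\end{gather*}
By \eqref{eq:rhodl}, the precoders $\sqrt{q_k}\vec{u}_k$ meet the targets if and only if $\vec{G}\vec{q}\geq\vec{1}$. By \eqref{eq:rhoul}, the combiners $\vec{u}_k$ meet them in the uplink with powers $\vec{p}$ if and only if $\vec{G}^\T\vec{p}\geq\vec{n}>\vec{0}$.

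First take $\vec{u}_k=\vec{w}_k$. All entries are finite, because $t_k>0$ and $J(\vec{w})<\infty$. We have $\vec{G}\vec{1}\geq\vec{1}$ and $\vec{n}>\vec{0}$. Lemma~\ref{lem:neumann} gives powers $\vec{p}:=\vec{G}^{-\T}\vec{n}>\vec{0}$ with $\vec{1}^\T\vec{p}\leq\vec{1}^\T\vec{n}\leq J(\vec{w})$, for which the combiners $\vec{w}_k$ meet the targets. By Proposition~\ref{prop:proj}, so do the combiners $\vec{v}_k^\star(\vec{p},\vec{N})$.

Now redefine $\vec{G}$ and $\vec{n}$ using $\vec{u}_k=\vec{v}_k^\star(\vec{p},\vec{N})$. The entries are finite, because $\vec{p}>\vec{0}$ and the outputs lie in $L^2$. We have $\vec{G}^\T\vec{p}\geq\vec{n}>\vec{0}$. Lemma~\ref{lem:neumann}, applied to $\vec{G}^\T$, gives $\vec{q}:=\vec{G}^{-1}\vec{1}>\vec{0}$ with $J(\vec{w}')=\vec{n}^\T\vec{q}\leq\vec{1}^\T\vec{p}$, and $\vec{w}'$ meets the targets. Both $\vec{p}$ and $\vec{q}$ are explicit functions of conditional moments given $U$, so they are measurable and $\vec{w}'$ is admissible.
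\end{proof}

The comparison holds almost surely, so it also holds for the rates $R_k$ and for the average power. It therefore covers every problem that is monotone in the SINRs and the sum power, such as weighted sum-rate maximization, max-min fairness, and power minimization under SINR or ergodic rate constraints. This completes the proof of the main result.

\subsection{Extension to per-transmitter power constraints}\label{sec:pertx}
Let $Q_l(\vec{w}):=\sum_k\E[\|\vec{w}_{l,k}\|^2|U]$ be the power of unit $l$, and let $Q:=\sum_lQ_l$. Given nonnegative functions $\gamma_k$ and $B_l$ of $U$, consider minimizing $Q(\vec{w})$ almost surely subject to
\begin{equation}\label{eq:pertx}
(\forall k)~\SINR_k(\vec{w})\geq\gamma_k,\qquad(\forall l)~Q_l(\vec{w})\leq B_l.
\end{equation}
We use the minimax theorem \cite{fan} in the following form. Let $\set{C}$ be a convex set, and let $\Lambda$ be a compact convex subset of a Hausdorff topological vector space. If $\Phi:\set{C}\times\Lambda\to\mathbb{R}$ is convex in its first argument, and affine and continuous in its second, then $\inf_{\set{C}}\max_\Lambda\Phi=\max_\Lambda\inf_{\set{C}}\Phi$.

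\begin{proposition}\label{prop:pertx}
Suppose that some $\vec{w}^0$ satisfies \eqref{eq:pertx} with $Q_l(\vec{w}^0)<B_l$ for all $l$. Then the problem has a solution of the form $\sqrt{q_k}\,\vec{v}_k^\star(\vec{p},\vec{N})$, where $\vec{N}_l=(1+\lambda_l)\vec{I}$ and $\vec{p},\vec{q},\vec{\lambda}$ are nonnegative functions of $U$.
\end{proposition}
\begin{proof}
Precoders can be chosen separately on disjoint events determined by $U$. Splitting into countably many such events, we may assume $B_l\leq m$ and $Q_l(\vec{w}^0)\leq B_l-1/m$ for a constant $m$. After each $\vec{w}_k$ is multiplied by a phase depending on $U$, the SINR constraints become
\begin{equation}\label{eq:cone}
\Re\,\E[\vec{h}_k^\herm\vec{w}_k|U]\geq\Big(\frac{\gamma_k}{1+\gamma_k}\E[|y_k|^2|U]\Big)^{\frac12},
\end{equation}
with $0\cdot\infty=0$. Let $\set{C}$ be the set of square-integrable $\vec{w}$ satisfying \eqref{eq:cone} for all $k$; we may assume $\vec{w}^0\in\set{C}$. This set is closed by Fatou's lemma. By the conditional Minkowski inequality it is convex, also under mixing weights that depend on $U$. Hence its closed convex subset $\{(\forall l)~Q_l\leq B_l\}$ has an element $\hat{\vec{w}}$ minimizing $\E[Q]$. This element solves the problem, since otherwise we could lower $\E[Q]$ by switching to another precoder on the event where that one is better.

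For $\vec{w}\in\set{C}$, let $\tau:=\sum_l\max\{Q_l(\vec{w})-B_l,0\}$ and $\theta:=m\tau/(1+m\tau)$. By convexity, the mixture $(1-\theta)\vec{w}+\theta\vec{w}^0\in\set{C}$ has $Q_l\leq B_l+(1-\theta)\tau-\theta/m=B_l$ and $Q\leq Q(\vec{w})+Lm^2\tau$. Therefore
\begin{gather*}
\E[Q(\hat{\vec{w}})]\leq\E[Q(\vec{w})+Lm^2\tau]=\max_{\vec{\lambda}\in\Lambda}\Phi(\vec{w},\vec{\lambda}),\\
\Phi(\vec{w},\vec{\lambda}):=\E\big[Q(\vec{w})+\textstyle\sum_l\lambda_l(Q_l(\vec{w})-B_l)\big],
\end{gather*}
where $\Lambda$ is the set of functions of $U$ with values in $[0,Lm^2]^L$, which is weak$^*$ compact in $(L^\infty)^L$. The minimax theorem gives $\vec{\lambda}\in\Lambda$ such that
\begin{equation*}
(\forall\vec{w}\in\set{C})\quad\Phi(\vec{w},\vec{\lambda})\geq\E[Q(\hat{\vec{w}})]\geq\Phi(\hat{\vec{w}},\vec{\lambda}).
\end{equation*}
So $\hat{\vec{w}}$ minimizes $\E[J]$ over $\set{C}$ for $\vec{N}_l=(1+\lambda_l)\vec{I}$. By strict convexity, it is the only minimizer.

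Reassemble $\hat{\vec{w}}$ and $\vec{\lambda}$ from the events of the splitting, and apply Proposition~\ref{prop:dl} to $\hat{\vec{w}}$. The resulting precoders $\vec{w}'$ satisfy \eqref{eq:cone}, because $\sqrt{p_k}\,\E[\vec{h}_k^\herm\vec{v}_k^\star|U]\geq0$ by \eqref{eq:orth} with $y=y^\star$. Since $J(\vec{w}')\leq J(\hat{\vec{w}})$, uniqueness on each event gives $\vec{w}'=\hat{\vec{w}}$.
\end{proof}

\begin{remark}
For constant $U$, strict feasibility is also assumed in \cite{duality}. It is omitted in \cite[Proposition~14]{msc}, which fails without it; see Appendix~\ref{app:examples}. Under mere feasibility and constant $U$, the optimum is still a mean-square limit of MMSE precoders. Indeed, apply Proposition~\ref{prop:pertx} with the budgets $B_l+1/n$. Its solutions are the minimum-norm points of decreasing closed convex sets, so they converge to the minimum-norm point of the intersection.
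\end{remark}

\section{Applications}\label{sec:app}
In the canonical multi-cell and cell-free models \cite{bjornson2017,demir2021}, the local channels $\vec{H}_l$ are independent and Gaussian, and unit $l$ receives $\vec{Y}_l=\vec{H}_l\vec{\Theta}+\vec{Z}_l$. Here $\vec{\Theta}$ is a deterministic pilot matrix, with arbitrary pilot reuse, and the $\vec{Z}_l$ are independent Gaussian noises. Let $S_{l,k}$ consist of $\vec{Y}_l$ and of any linear functions of $(\vec{Y}_1,\ldots,\vec{Y}_L)$ received over the fronthaul, possibly with further independent Gaussian noise.

The error $\vec{H}_l-\E[\vec{H}_l|\vec{Y}_l]$ is independent of the collection of all pilots, fronthaul noises, and other channels. Hence Assumption~\ref{ass} holds for common $\vec{p}$ and $\vec{N}$, and $\Hh_l=\E[\vec{H}_l|\vec{Y}_l]$ is the usual pilot-based estimate. Proposition~\ref{prop:centr} covers multi-cell and centralized cell-free networks, Proposition~\ref{prop:local} covers cell-free networks without CSI sharing, and Proposition~\ref{prop:distr} covers the sharing patterns in between.

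\section{Conclusion}
The uplink separation principle follows from the orthogonality of the MMSE error to all admissible outputs. Conditioning this relation on the decoder CSI gives rate optimality, and conditioning it on the CSI of each unit gives the MMSE structure. Gaussianity is used only in the second step. Two matrix inversions then carry the result to the downlink.

\appendix
\subsection{Proof of Lemma~\ref{lem:dense}}\label{app:dense}
Let $y=\vec{v}^\herm\vec{r}\in\set{Y}$. Since $E_m$ is a common event and $1_{E_m}y\to y$ in $L^2$, we may assume that $\vec{v}$ vanishes outside some $E_m$. For $t>1$, let $y_t$ be the output of the test beamformer with blocks $1_{\{\|\vec{v}_l\|\leq t\}}\vec{v}_l$. Then $y_t=y$ outside $F_t:=\{\|\vec{v}\|>t\}$. With $X:=1+\|\vec{H}\|^2$, averaging over the data and the noise gives
\begin{equation*}
\E[|y-y_t|^2]\leq2\E[1_{F_t}|y|^2]+2mL\,t^2\,\E[1_{F_t}X].
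\end{equation*}
The first term tends to zero as $t\to\infty$. Since the blocks of $\vec{H}$ are Gaussian, $\E[e^{aX}]<\infty$ for some $a>0$. Hence $\E[1_{\{X>c\log t\}}X]=o(t^{-2})$ for a large constant $c$, and
\begin{equation*}
t^2\,\E[1_{F_t}X]\leq c\,t^2\log t\;\Prob(F_t)+o(1).
\end{equation*}
The right side has lower limit zero. Otherwise $t\,\Prob(F_t)\geq\delta/(t\log t)$ for some $\delta>0$ and all large $t$, which gives $\E[\|\vec{v}\|^2]=2\int_0^\infty t\,\Prob(F_t)\,dt=\infty$, contrary to \eqref{eq:power}. Thus $y_t\to y$ in $L^2$ along a sequence.\hfill$\square$

\subsection{Two conditions that cannot be dropped}\label{app:examples}
\paragraph*{Finite MSE in Proposition~\ref{prop:distr}}
Take one user with $p=1$, and two single-antenna units with $\vec{N}=\vec{I}$ and independent channels $h_l\sim\CN(0,1)$. Put $\kappa:=\E[|h_1|^2/(1+|h_1|^2)]$. Let $S_l=(h_l,\xi_l)$, where $(\xi_1,\xi_2)$ is circularly symmetric Gaussian, independent of the channels, with unit variances and correlation $\sqrt{\kappa}$. Here $V_l=h_l/(1+|h_l|^2)$, and a Gaussian integral gives $\E[e^{|\xi_j|^2}|\xi_l]=\kappa^{-1}e^{|\xi_l|^2}$ for $j\neq l$. So $d_l:=(-1)^lV_le^{|\xi_l|^2}$ satisfies $d_l=-V_l\E[\bar{h}_jd_j|S_l]$, with absolutely convergent conditional expectations. Thus $\vec{v}^\star+\vec{d}$ is a second solution of \eqref{eq:team}, with infinite MSE.

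\paragraph*{Strict feasibility in Proposition~\ref{prop:pertx}}
Take $K=L=2$ and constant $U$. Unit $l$ has two antennas, serves only user $l$, and knows $\vec{H}_l=[\vec{h}_{l,1},\vec{h}_{l,2}]$. All channel entries are independent $\CN(0,1)$. Let $B_1=1$, and let $\gamma_1\in(0,2]$ be the largest SINR of user~1 under this budget when $\vec{w}_2=\vec{0}$. The maximum is attained by weak compactness, since \eqref{eq:cone} defines closed convex sets. Use a maximizer for user~1, and precode user~2 by the projection of $\vec{h}_{2,2}$ onto the orthogonal complement of $\vec{h}_{2,1}$. Let $\gamma_2>0$ and $B_2$ be the resulting SINR and power.

Then \eqref{eq:pertx} is feasible, and the choice of $\gamma_1$ forces every feasible precoder to satisfy $\vec{h}_{2,1}^\herm\vec{w}_{2,2}=0$. However, by \eqref{eq:centr} and the Sherman--Morrison formula, a nonzero MMSE precoder makes $\vec{h}_{2,1}^\herm\vec{w}_{2,2}$ a positive multiple of $\vec{h}_{2,1}^\herm\vec{h}_{2,2}\neq0$. So no MMSE precoder is feasible. By the last step in the proof of Proposition~\ref{prop:pertx}, every minimizer of $\sum_l(1+\lambda_l)Q_l$ under the SINR constraints is an MMSE precoder up to phases. Hence the multipliers asserted in \cite[Proposition~14]{msc} do not exist in this example.

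\end{document}
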